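# Sharp typical structure of sets with small sumset

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be chosen uniformly from the $k$-subsets of $[n]$ with $|A+A|\le\lambda k$, where $3\le\lambda\le ck/\log n$ and $n\ge\lambda k$. We show that, as $\lambda\to\infty$, the shortest arithmetic progression containing $A$ has length $\lambda k/2+(1+o(1))\lambda^2\log\lambda$ with high probability, and that the number of such sets is $e^{\Theta(\lambda)}\frac{n^2}{k}\binom{\lambda k/2}{k}$. Corresponding upper bounds hold for bounded $\lambda$. We also locate the sharp threshold in $k$ for this structure when $\lambda=o(k/\log k)$. These results answer two questions of Campos, Collares, Morris, Morrison and Souza, and prove a conjecture of Nenadov and Verlinde.

## 1. Introduction

Let
$$\Lambda=\Lambda(n,k,\lambda)=\{A\subset[n]:|A|=k,\ |A+A|\le\lambda k\},$$
and let $\ell(A)$ be the length of the shortest arithmetic progression containing $A$. Logarithms are natural, and "whp" means with probability tending to $1$.

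### Previous results

Alon, Balogh, Morris and Samotij [1] conjectured that $|\Lambda|\le 2^{o(k)}\binom{\lambda k/2}{k}$. The largest range in which this can hold is $\lambda=o(k/\log n)$; see [3, 12]. It was proved for bounded $\lambda$ by Green and Morris [8], for $\lambda=o(k/\log^3n)$ by Campos [3], and for $\lambda=o(k/\log^2n)$ by Liu, Mattos and Szabó [11]. Further progress was announced by Alon and Pham [2]. Campos, Dahia and Marciano [5] determined $|\Lambda|$ up to a factor $2^{o(k)}$ when $\lambda k\le n/4$ and $\lambda$ is at most a small power of $k$.

Campos, Collares, Morris, Morrison and Souza [4] proved that, for fixed $\lambda\ge3$ and $\varepsilon>0$, large $n$ and $k\ge(\log n)^4$, a uniformly random $A\in\Lambda$ satisfies
$$\ell(A)\le\lambda k/2+2^{20}\lambda^2\log(1/\varepsilon)+2^{560}\lambda^{32}$$
with probability at least $1-\varepsilon$. Their quantitative version requires $k\ge2^{400}\lambda^{25}(\log n)^3$. They suggested that $k/\log n\to\infty$ might suffice for fixed $\lambda$. They also bounded the ratio of $|\Lambda|$ to $\frac{n^2}k\binom{\lambda k/2}k$ between $\exp(\Omega(\lambda^{1/2}))$ and $\exp(O(\lambda^{31}))$ for large $\lambda$, and asked for the correct exponent.

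Nenadov and Verlinde [12] conjectured that $\ell(A)\le\lambda k/2+o(\lambda k)$ whp whenever $\lambda=o(k/\log n)$. They proved this when $k\ge\log^2n$ and $8\le\lambda=o(k^{1/4}/\log^{1/2}n)$.

### New results

Put
$$h(x)=x\log x-(x-1)\log(x-1),\qquad \theta=\theta(\lambda)=h\big(\tfrac\lambda2\big)-h\big(\tfrac{\lambda-1}2\big).$$
For $\lambda\ge3$ we have $1\le\lambda\theta\le4$, and $\lambda\theta\to1$ as $\lambda\to\infty$. Throughout, $k\to\infty$, and $n\ge k$ and $\lambda\ge3$ may depend on $k$. Replacing $\lambda$ by $\lfloor\lambda k\rfloor/k$, we assume that $\lambda k$ is an integer.

**Theorem 1.** *There is an absolute constant $C_0$ with the following property. Fix $\eta>0$ and suppose that*
$$\theta(\lambda)k\ge(1+\eta)\log n,\qquad k\ge C_0\lambda\log\lambda.\tag{H}$$
*Let $A$ be uniform in $\Lambda$.*

*(a) There are $C,c>0$, depending only on $\eta$, such that uniformly in $t\ge0$,*
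$$\mathbb P\Big(\ell(A)>\frac{\lambda k}2+(1+\eta)\lambda^2\log\lambda+t\lambda^2\Big)\le Ce^{-ct}+o(1).$$

*(b) If $n\ge\lambda k$ and $\lambda\to\infty$, then whp*
$$\ell(A)=\frac{\lambda k}2+(1+o(1))\lambda^2\log\lambda.$$

*(c) If $n\ge\lambda k$, then for absolute constants $C,c>0$ and all large $k$,*
$$ce^{c\lambda}\,\frac{n^2}k\binom{\lceil\lambda k/2\rceil}k\le|\Lambda|\le e^{C\lambda}\,\frac{n^2}k\binom{\lceil\lambda k/2\rceil}k.$$

**Theorem 2.** *Fix $\eta>0$. If $\lambda=o(k/\log k)$ and $\theta(\lambda)k\le(1-\eta)\log n$, then whp $\ell(A)\ge e^{k/(3\lambda)}$.*

Condition (H) holds whenever $\lambda\le ck/\log n$, for a small $c>0$. Theorem 1 therefore proves the conjecture of [12] and the counting conjecture of [1] in the full range $3\le\lambda=o(k/\log n)$. It replaces the term $\lambda^{32}$ in [4] by the asymptotically correct $\lambda^2\log\lambda$. A term of order $\lambda^2\log(1/\varepsilon)$ is also necessary, by [4, Proposition 10.1]. The exponent asked for in [4] is $1$.

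For $\lambda=o(k/\log k)$, and in particular for fixed $\lambda$, the two theorems give a sharp threshold at $\theta(\lambda)k=\log n$. Our constants depend on a removal lemma and are not explicit.

### Method

Section 4 proves a rough structure theorem down to the threshold. Section 5 compares counts for nearby parameters by stretching the middle of a set. Section 6 shows that irregularity at scale $L\gg\lambda^2$ near an end costs a factor $e^{-\Omega(L/\lambda)}$. Deleting or inserting one extreme point then gives $\lambda^2\log\lambda$.

Several tools adapt earlier ideas. Lemma 3 is a form of Ruzsa's covering argument, and Lemma 4 follows Green [7]. Containers for sumsets were introduced in [3] and refined in [11, 12]; our version uses an iteration in the style of Kleitman and Winston [10]. Trading dimension against container size also appears in [5], and using the sums of extreme points appears in [4]. The construction behind Theorem 2 comes from [3, 8].

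## 2. Conventions and quoted results

Intervals are sets of integers. Put
$$m=\lambda k,\quad N=\lceil m/2\rceil,\quad K=k/\lambda,\quad p=k/N,\quad q=1-p,\quad z=p/q,\quad\rho=-\log q.$$
Then $p=(2+o(1))/\lambda$, $p\le2/\lambda$, $z\le3p$, $p\le\rho\le2p$ and $1+z=e^\rho$.

Until the last step of Section 7 we assume (H) and $n\ge m$. In particular,
$$n^\lambda\le e^{4k},\qquad K\to\infty,\qquad\lambda^2=o(m),\qquad\sqrt m=o(k).$$
The positive constants $c,C$ may change from line to line. They may depend on fixed auxiliary parameters, but never on $n,k,\lambda$. We write $o_\varepsilon(1)$ for a quantity tending to $0$ with $\varepsilon$.

We use the following results for finite $Q\subset\mathbb Z$. The first three are due to Freiman [6, 14].

* **(F1)** If $|Q+Q|\le\kappa|Q|$, then $Q$ lies in an affine image of a box in $\mathbb Z^r$ with $O_\kappa(|Q|)$ points, where $r=O_\kappa(1)$.
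* **(F2)** Let $d=\dim Q$ be the Freiman dimension, so that the Freiman homomorphisms $Q\to\mathbb Q$ form a space of dimension $d+1$. Then $|Q+Q|\ge(d+1)|Q|-\binom{d+1}2\ge(d+1)|Q|/2$.
* **(F3)** If $|Q+Q|\le3|Q|-4$, then $\ell(Q)\le|Q+Q|-|Q|+1$.
* **(S)** (Shao [13].) For all $\kappa\ge1$ and $\varepsilon>0$ there is $\delta>0$ as follows. If $|S|\le\kappa|Q|$ and all but $\delta|Q|^2$ pairs in $Q^2$ have their sum in $S$, then some $Q'\subset Q$ has $|Q'|\ge(1-\varepsilon)|Q|$ and $|Q'+Q'|\le|S|+\varepsilon|Q|$.

We also use Chernoff's bounds for binomial and hypergeometric variables, and Janson's inequality $\mathbb P(X=0)\le\exp(-\mu^2/2\bar\Delta)$; see [9].

For $y>0$ and $0<t\le1$,
$$\sum_{E\subset W,\ |E|\le s}y^{|E|}\le t^{-s}(1+ty)^{|W|}\le t^{-s}e^{ty|W|}.\tag{1}$$
We have $\binom{xk}k\le e^{kh(x)}$ and $\binom Nk=e^{kh(\lambda/2)+o(k)}$. For $N/4\le a\le N$, every point probability of $\mathrm{Bin}(a,p)$ is $O(k^{-1/2})$, whereas $\mathbb P(\mathrm{Bin}(N,p)=k)\ge ck^{-1/2}$. Hence, for all $s$,
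$$\binom a{k-s}\le Cq^{N-a}z^s\binom Nk.\tag{2}$$

A set of integers is *primitive* if its differences have greatest common divisor $1$. A *copy* of $A\subset\mathbb Z$ is a set $a+dA\subset[n]$ with $a\in\mathbb Z$ and $d\in\mathbb N$. A set of diameter $\Delta$ has $\sum_{d\ge1}(n-d\Delta)_+\le n^2/\Delta$ copies, and at least $cn^2/\Delta$ copies if $\Delta\le0.6n$.

Let $Z(k',m')$ count the sets $A\subset\mathbb Z$ with
$$\min A=0,\qquad|\max A-N|\le N/16,\qquad|A|=k',\qquad|A+A|\le m',$$
and put $Z=Z(k,m)$. For $k'\in\{k-1,k\}$, at most $2N\binom{\lfloor0.54N\rfloor}{k'}\le e^{-ck}\binom Nk$ of these sets are not primitive. Consequently
$$Z\ge\binom{N-2}{k-2}\ge\frac c{\lambda^2}\binom Nk,\qquad|\Lambda|\ge\frac{cn^2}NZ.\tag{3}$$
In particular, any family of size $n^2\binom Nke^{-\Omega(k)}$ is a negligible part of $\Lambda$.

## 3. Tools

### Covering and a crude count

**Lemma 3.** *Let $A,G,U_0\subset\mathbb Q$ be finite, with $G\ne\emptyset$, and let $0<\gamma<1$. There is $X\subset A$ such that the sets*
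$$U=U_0\cup(X+G),\qquad W=\{y:|(y+G)\cap U|\ge\gamma|G|\}$$
*satisfy $A\subset W$, $|W|\le|U|/\gamma$ and $(1-\gamma)|G||X|\le|U\setminus U_0|$.*

*Proof.* While some $a\in A$ is outside the current $W$, add it to $X$. This adds more than $(1-\gamma)|G|$ elements to $U$. The bound on $|W|$ follows from $\sum_y|(y+G)\cap U|=|G||U|$. ∎

Unless stated otherwise we take $U_0=\emptyset$ and $\gamma=1/2$. Then $A\subset X+G-G$.

**Lemma 4.** *Let $r=f+3\sqrt M+2$. At most $(3n+1)^{d+1}e^{O(r\log r)}$ sets $F$ of size at most $f$ lie in some $Q\subset[-n,2n]$ with $|Q+Q|\le M$ and $\dim Q\le d$.*

*Proof.* There is $R$ with $F\subset R\subset Q\subset R+R-R$ and $|R|\le r$. Indeed, take $R=Q$ if $|Q|\le\sqrt M$. Otherwise apply Lemma 3 to $Q$ with $G\subset Q$ of size $\lceil\sqrt M\rceil$, and take $R=F\cup G\cup X$.

Let $V\subset\mathbb Q^{|R|}$ be the space of functions on $R$ preserving all relations $x_1+\dots+x_6=y_1+\dots+y_6$ that hold in $R$. Each $\varphi\in V$ extends to a Freiman homomorphism on $Q$ by $\varphi(x+y-w)=\varphi(x)+\varphi(y)-\varphi(w)$. Thus $\dim V\le d+1$.

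The space $V$ is cut out by at most $r$ relations, so it has $e^{O(r\log r)}$ possibilities. The increasing enumeration of $R$ is a vector in $V$, and is determined by $\dim V$ coordinates. Finally choose $F\subset R$. ∎

**Lemma 5.** *For all $n,k$ and $1\le\lambda\le k$, we have $|\Lambda(n,k,\lambda)|\le(2n)^{C\lambda}(C\lambda)^k$, with $C$ absolute.*

*Proof.* Suppose first that $\lambda<\sqrt k$. Apply Lemma 3 to $A\in\Lambda$, with $G\subset A$ of size $\lceil\sqrt m\rceil$. Then $|G\cup X|=O(k^{3/4})$, and $\dim A+1\le2\lambda$ by (F2). Lemma 4 leaves $(3n+1)^{2\lambda}e^{O(k)}$ choices for $(G,X)$. This pair determines a set of size at most $2m$ containing $A$, which proves the bound.

Now let $\lambda\ge\sqrt k$. Lemma 3 with $G=A$ gives $X$ with $|X|\le2\lambda$. For each $a\in A$, at least $k/2$ elements $b\in A$ have some $g(b)\in A$ with $a+b\in X+g(b)$. The fibres of $b\mapsto g(b)$ have size at most $2\lambda$.

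Choose independent random subsets $B,G\subset A$ with densities $1/(2\lambda)$ and $\lambda/k$. If the fibre of $g$ has size $f$, then with probability at least $f/(4k)$ we have $g\in G$ and $B$ meets the fibre. These events are independent for different $g$. Hence
$$\mathbb P(a\in X+G-B)\ge1-e^{-1/8}>1/9.$$
By Markov's inequality, we can choose $|G|\le50\lambda$ and $|B|\le25k/\lambda\le25\lambda$ so that $W_0=X+G-B$ contains at least $k/20$ elements of $A$. The set $W_0$ has size $O(m)$ and has $(2n)^{O(\lambda)}$ possibilities.

Given $A\cap W_0$, use it as the set $G$ in Lemma 3. At most $40\lambda$ further elements then determine a set of size at most $2m$ containing $A$. The total count is at most
$$(2n)^{O(\lambda)}\sum_s\binom{O(m)}s\binom{2m}{k-s}\le(2n)^{O(\lambda)}\binom{O(m)}k.\qquad∎$$

### Containers

**Lemma 6.** *For every $\varepsilon>0$ there is $C$ such that the following holds for integers $M\ge1/\varepsilon$. Each $F\subset\mathbb Z$ with $|F+F|\le M$ has a family $\mathcal T(F)$ of at most $4^{|F|}$ subsets of $F+F-F$, with these properties.*

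*(i) If $|A+A|\le M$, there are $F\subset A$ and $T\in\mathcal T(F)$ with $|F|\le C\sqrt M$ and $|A\setminus T|\le\varepsilon|A|$.*

*(ii) Each $T\in\mathcal T(F)$ has a subset $T^\circ$ with $|T\setminus T^\circ|\le\varepsilon M$ and $|T^\circ+T^\circ|\le|F+F|+\varepsilon M$. In particular, $2|T|\le|F+F|+4\varepsilon M$.*

*(iii) For every $\alpha>0$ there is $\sigma=\sigma(\alpha)>0$ as follows. If $\varepsilon\le\sigma$ and $T\in\mathcal T(F)$ has $|T|\ge(1/2-\sigma)M$, then some progression $P$ of length $\lceil M/2\rceil$ satisfies $|T\setminus P|\le\alpha M$ and $|(P+P)\setminus(F+F)|\le\alpha M$.*

*Proof.* Choose $\beta$ small in terms of $\varepsilon$, and then $\zeta$ small in terms of both. Put $\mathcal T(\emptyset)=\{\emptyset\}$, and let $a=|A|>0$.

Sample $F_0\subset A$ with density $\min(1,C'\sqrt M/a)$. Sums with fewer than $\zeta^2a^2/(8M)$ representations account for at most $\zeta^2a^2/8$ pairs. Every other sum lies in $F_0+F_0$ with probability at least $1-e^{-C'^2\zeta^2/16}$, since its unordered representations are disjoint. For large $C'$, Markov's inequality gives $F_0$ of size at most $2C'\sqrt M$ such that all but $\zeta^2a^2$ pairs of $A^2$ have their sum in $S=F_0+F_0$.

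Call $x\in A$ *good* if $|A\setminus(S-x)|\le\zeta a$. All but $\zeta a$ elements are good. Start with $T_*=S-x$ for a good $x$. While some good $x$ has $|T_*\setminus(S-x)|>\beta M$, replace $T_*$ by $T_*\cap(S-x)$. The set $F_1$ of elements used has size at most $1+1/\beta$. Put
$$F=F_0\cup F_1,\qquad T=\{x\in T_*:|T_*\setminus(S-x)|\le\beta M\}.$$
Every good element of $T_*$ lies in $T$, so $|A\setminus T|\le(2+1/\beta)\zeta a\le\varepsilon a$. Let $\mathcal T(F)$ consist of the sets $T$ arising in this way. Each is determined by two subsets of $F$. This proves (i).

We have $|T|\le M$, so at most $\beta M^2$ pairs in $T^2$ have their sum outside $F+F$. For (ii), take $T^\circ=\emptyset$ if $|T|\le\varepsilon M$, and otherwise apply (S).

For (iii), apply (F3) to $T^\circ$ and adjust the length of the progression. This gives $P$ with $|T\triangle P|=O(\sigma M)$. Hence $O(\sigma M^2)$ pairs in $P^2$ have their sum outside $F+F$. Any $u$ elements of $P+P$ have at least $u^2/4$ representations in total, so $|(P+P)\setminus(F+F)|=O(\sqrt\sigma M)$. ∎

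**Lemma 7.** *For every $\alpha>0$ there are $c,C>0$ such that, if $M\ge C\lambda^2$ is an integer and $J\subset\mathbb Z$ has $|J|\le M/\alpha$, then*
$$\sum_{E\subset J,\ |E+E|\le M}z^{|E|}\le e^{\rho M}.$$
*The terms for which no progression $Q$ of length $M$ has $|Q\setminus(E+E)|\le\alpha M$ contribute at most $e^{(1/2-c)\rho M}$.*

*Proof.* Apply Lemma 6 with small $\varepsilon$, and put $\kappa=\varepsilon^{-\varepsilon}\le2$. If $|E\setminus T|\le\varepsilon|E|$, then $1\le\kappa^{|E|}\varepsilon^{|E\setminus T|}$. The sets with a container of size at most $\tau\le M$ therefore contribute at most
$$\sum_{F\subset J,\ |F|\le C(\varepsilon)\sqrt M}(8z)^{|F|}(1+\kappa z)^\tau(1+2\varepsilon z)^{|J|}\le\exp\big(\rho\tau+o_\varepsilon(1)\rho M\big).$$
Here we used $1+\kappa z\le e^{\kappa\rho}$ and (1) with $t=\varepsilon$, and took $M/\lambda^2$ large in terms of $\varepsilon$.

By Lemma 6(ii), we may always take $\tau=(1/2+2\varepsilon)M$. For the second assertion we may take $\tau=(1/2-\sigma(\alpha/2))M$ by Lemma 6(iii), because $P+P$ is a progression of length $M-1$ or $M$. ∎

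### Random sets

In the next two lemmas, $I=[0,N')$ with $N'=(1+o(1))N$, and $R$ is a uniform subset of $I$ of a given size $k'=(1+o(1))k$.

**Lemma 8.** *There are absolute $c,C>0$ as follows. Let $x\le N/2$ and $R^\circ=R\cap[x/4,N'-1-x/4]$. Let $\nu$ count the elements of $[x,2N'-2-x]$ outside $R^\circ+R^\circ$.*

*(i) If $x\ge C\lambda^2$, then $\mathbb P(\nu>\lambda^2)\le e^{-cx/\lambda}$.*

*(ii) If $x\ge C\lambda^2\log\lambda$, then $\mathbb P(\nu>2\lambda)\le e^{-cx/\lambda}$.*

*Proof.* These events are decreasing, and $\mathrm{Bin}(N',k'/N')$ has median $k'$. At the cost of a factor $2$, we may therefore include elements independently with probability $p'=k'/N'$.

Put $j=\lceil\lambda\rceil$ and $d(y)=\min(y,2N'-2-y)$. Each relevant $y$ is the sum of at least $d(y)/5$ disjoint pairs from $[x/4,N'-1-x/4]$. For $y<N'$, use the pairs $\{a,y-a\}$ with $y/4\le a<y/2$, and otherwise reflect.

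For $j$ distinct values of $y$, these pairs form a graph of maximum degree at most $j$. In Janson's inequality we have $\mu\ge p'^2\sum_yd(y)/5$ and $\bar\Delta\le\mu(1+2\lambda p')\le6\mu$. Thus all $j$ values are missed with probability at most $\exp(-c\sum_yd(y)/\lambda^2)$. Summing gives
$$\mathbb E\,\nu(\nu-1)\cdots(\nu-j+1)\le\big(C\lambda^2e^{-cx/\lambda^2}\big)^j.$$
For $w\ge2\lambda$ it follows that $\mathbb P(\nu>w)\le(2C\lambda^2e^{-cx/\lambda^2}/w)^j$. Take $w=\lambda^2$ or $w=2\lambda$. ∎

**Lemma 9.** *For every $\alpha\in(0,1)$ there are $\gamma,c,C>0$ as follows. Let $J\subset I$ be an interval of length $y\ge C\lambda^2$. Let $V\subset\mathbb Q\setminus\{0\}$ and $\Omega\subset\mathbb Q$ satisfy $|V|\le\gamma\lambda$ and $|\Omega|\le\gamma y$. With probability at least $1-e^{-cy/\lambda}$,*
$$|(R\cap J)\setminus(\Omega\cup(R+V))|\ge(1-\alpha)py.$$

*Proof.* By Chernoff's bounds, with probability $1-O(\lambda)e^{-cpy}$ we have $|(R\cap J)\setminus\Omega|\ge(1-\alpha/2)py$, and $|R\cap(J-v)|\le2py$ for all $v\in V$. The latter inequalities imply $|J\cap(R+V)|\le4\gamma y$.

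Expose $R$ in a uniformly random order $a_1,a_2,\dots$. Call $i$ a *hit* if $J\cap(\{a_1,\dots,a_{i-1}\}+V)$ has size at most $4\gamma y$ and contains $a_i$. Given the past, this has probability at most $16\gamma y/N$. The number of hits is therefore dominated by a binomial variable of mean at most $17\gamma py$. For small $\gamma$, it exceeds $\alpha py/4$ with probability at most $e^{-cpy}$.

The same holds for the reverse order. When $|J\cap(R+V)|\le4\gamma y$, every element of $R\cap J\cap(R+V)$ gives a hit in one of the two orders. The factor $O(\lambda)$ is absorbed because $y\ge C\lambda^2$. ∎

## 4. Rough structure

**Proposition 10.** *For fixed $\delta>0$, whp there is a progression $P$ of length $N$ with $|A\setminus P|\le\delta k$ and $|(A+A)\setminus(P+P)|\le\delta m$.*

*Proof.* By passing to subsequences, we may assume that $\lambda$ is bounded or tends to infinity. Choose $\alpha$ small in terms of $\delta$, then a small $\sigma\le\sigma(\alpha)$, and finally $\varepsilon$ small in terms of these and $\eta$.

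**Step 1: inexpensive containers.** We find families $\mathcal F_d$ of sets of size $O(\sqrt m)$ with
$$\sum_{F\in\mathcal F_d}(8/\lambda)^{|F|}\le n^{d+1}e^{o(k)}\tag{4}$$
such that whp there are $d\ge1$, $F\in\mathcal F_d$ and $T\in\mathcal T(F)$ satisfying
$$F\subset A,\qquad|A\setminus T|\le\varepsilon k,\qquad(d+1)|T|\le|F+F|+\varepsilon m.\tag{5}$$
Here $\mathcal T$ comes from Lemma 6, with $M=m$ and a fixed parameter at most $\varepsilon$.

*Suppose that $\lambda$ is bounded.* Use a parameter $\varepsilon_1$ that is small in terms of $\varepsilon$ and $\sup\lambda$. Start with $A_0=Q_0=A$. Apply Lemma 6 to $A_i$ to obtain $F_i,T_i$, and put
$$Q_{i+1}=T_i^\circ,\qquad A_{i+1}=A_i\cap Q_{i+1}.$$
Each step loses at most $\varepsilon_1(k+m)$ elements of $A$. Since $\dim Q_0<2\lambda$, some $i<2\lambda$ has $\dim Q_i\le\dim Q_{i+1}=:d$. Take $F=F_i$ and $T=T_i$.

By (F2), $d\le8\lambda$ and $(d+1)|T^\circ|\le|F+F|+\varepsilon_1m+O(1)$. This gives (5). Since $F\subset Q_i$, Lemma 4 gives (4).

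*Suppose that $\lambda\to\infty$.* First use Lemma 6 with a small parameter $\beta\le\varepsilon/4$, obtaining $F,T$. Call $A$ *exceptional* if some $E\in\{T^\circ,T\setminus T^\circ\}$ has $|E|\le\beta m$ and $|A\cap E|\ge\varepsilon k/4$.

To count exceptional sets, remove $s=\lceil\varepsilon k/5\rceil$ elements of $(A\cap E)\setminus F$. By Lemma 5 and $n^\lambda\le e^{4k}$, the remaining set has at most $C^k\lambda^{k-s}$ possibilities, with $C$ absolute. It contains $F$, so it leaves at most $2\cdot5^k$ choices for $E$. For small $\beta$, the number of exceptional sets is at most
$$2(5C)^k\lambda^k(5e\beta/\varepsilon)^s\le2^{-k}\binom Nk.$$

For every other $A$, we have $|A\setminus T^\circ|\le\varepsilon k/2$ and $|T^\circ|>\beta m$. Thus $|T^\circ+T^\circ|\le(2/\beta)|T^\circ|$. Apply (F1), intersect the box with the affine span of its points that map into $T^\circ$, and let $W\supset T^\circ$ be the image. Then $|W|=O(m)$. The set $W$ is determined by the box, an affine basis chosen from those points, and the values of this basis in $[-n,2n]$. It therefore has $(mn)^{O(1)}=e^{o(k)}$ possibilities.

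Apply Lemma 6 again, to $A\cap W$ and with parameter $\varepsilon/4$. The new pair $F,T$ satisfies (5) with $d=1$. Since $F\subset W$ and $|F|=o(k)$, inequality (1) gives (4).

**Step 2: counting.** Given (5), apply Lemma 3 with
$$G=F\cup(A\cap T),\qquad U_0=G+G,\qquad\gamma=\sqrt\varepsilon.$$
Put $j=|X|$ and $i=d-1+j$. Since $U\subset A+A$,
$$|F+F|+(1-\sqrt\varepsilon)(1-\varepsilon)jk\le m.$$
Together with (5) and $|T|\ge(1-\varepsilon)k$, this gives $d,j\le2\lambda$ and
$$2|T|+ik\le m+O(\sqrt\varepsilon m).\tag{6}$$

Fix $d,j$ and $\tau=|T|$; there are $e^{o(k)}$ such choices. Put $\tau'=\tau+\lceil\varepsilon m\rceil\ge k$. For $v\le2\varepsilon k$, Vandermonde's identity gives $\binom\tau{k-v}\le(2/\lambda)^v\binom{\tau'}k$. Choose in turn $F$, $T$, $G\setminus F$, $X$ and $A\setminus G$. By (4), and (1) with $t=\varepsilon$, the count is at most
$$\sum_{F\in\mathcal F_d}4^{|F|}\sum_{s\le\varepsilon k}\binom\tau{k-|F|-s}n^j\binom{\lfloor m/\sqrt\varepsilon\rfloor}s\le n^{2+i}\binom{\tau'}ke^{O(\sqrt\varepsilon k)}.\tag{7}$$

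*Suppose that $\tau\le(1/2-\sigma)m$.* Put $u=\lambda-2\tau'/k\ge\sigma\lambda$ and
$$g(u)=h(\lambda/2)-h((\lambda-u)/2).$$
The function $g$ is convex, with $g(0)=0$, $g(1)=\theta$ and $g(u)\ge u/\lambda$. By (6), $i\le u+O(\sqrt\varepsilon\lambda)$. We claim that
$$i\theta\le g(u)+o_\varepsilon(1).$$
This is trivial if $i=0$. If $u\ge1$, it follows from $g(u)\ge u\theta$ and $\lambda\theta\le4$. If $u<1\le i$, then $\lambda\le1/\sigma$, so $i=1$ and $u=1-o_\varepsilon(1)$, and the claim follows from the continuity of $h$.

By (H), $n^i\le e^{i\theta k/(1+\eta)}$. Thus (7) is at most
$$n^2\binom Nk\exp\Big(-\Big(\frac{\eta\sigma}{1+\eta}-o_\varepsilon(1)\Big)k\Big),$$
which is negligible.

*Suppose that $\tau>(1/2-\sigma)m$.* Lemma 6(iii) gives a progression $P$, depending only on $F,T$, with $|T\setminus P|\le\alpha m$ and $|(A+A)\setminus(P+P)|\le\alpha m+1$. By (6), the bound (7) is at most $n^2\binom Nke^k$.

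If $|A\setminus P|>\delta k$, then $G\setminus F$ has at least $\delta k/2$ elements in $T\setminus P$. The proportion of choices of $G\setminus F$ in (7) with this property is at most $2^k(3\alpha)^{\delta k/2}\le e^{-2k}$. These sets are negligible too. ∎

**Proposition 11.** *There are $\xi=o(1)$ and $N_1=N+o(N)$ such that whp some progression of length $N_1$ contains all but $\xi\lambda$ elements of $A$.*

*Proof.* Proposition 10 also holds for some $\delta=\delta(k)\to0$. There are at most $(nN)^2$ choices for $P$, since it contains two elements of $[n]$.

Given $P$ and $A'=A\cap P$, apply Lemma 3 with $G=A'$ and $U_0=P+P$. It gives $|X|\le4\delta\lambda$ and $|W|\le4m$. By (1) and (2),
$$(nN)^2(n+1)^{4\delta\lambda}\sum_{s\le\delta k}\binom{4m}s\binom N{k-s}\le n^2\binom Nke^{o(k)}.$$
Hence whp $A'$ avoids any event, depending on $P$, that has probability $e^{-\Omega(k)}$ for uniform subsets of $P$ of each relevant size.

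Change coordinates affinely so that $P=[0,N)$ and $A\subset\mathbb Q$. Fix $\varepsilon>0$, and take $\gamma\le\varepsilon$ sufficiently small. There are at most $(2n+2)^{\gamma\lambda}\le e^{5\gamma k}$ sets $V$ of at most $\gamma\lambda$ nonzero differences of the rescaled $[n]$. By Lemma 9 and a union bound, whp
$$|(A'\cap J)\setminus(A'+V)|\ge\varepsilon k/3$$
for all these $V$ and both end intervals $J\subset P$ of length $\lfloor\varepsilon N\rfloor$.

Suppose that a set $X'$ of $\lfloor\gamma\lambda\rfloor+1$ elements of $A$ lies outside the integer interval $[-\varepsilon N,N+\varepsilon N)$. For each $x\in X'$, one choice of $J$ makes $x+J$ disjoint from $P+P$. Taking $V=(X'\setminus\{x\})-x$, we obtain $\varepsilon k/3$ elements of $x+A'$ outside both $P+P$ and $(X'\setminus\{x\})+A'$. Therefore $|(A+A)\setminus(P+P)|\ge\gamma\varepsilon m/3>\delta m$, a contradiction.

Now let $\varepsilon\to0$ slowly. ∎

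## 5. Stretching and the removal of distant points

Let $H$ be the power of two with $N/200<H\le N/100$. Change coordinates so that the progression in Proposition 11 is $P=[0,N_1)$. Write
$$A'=A\cap P,\qquad B=A\setminus P,\qquad A''=A'\cap[H/4,N_1-1-H/4].$$
Call $x\in B$ *distant* if it is outside the integer interval $[-H,N_1+H)$, and *remote* if it is outside $[-N_1,2N_1)$. A sum is *private* to $x$ if it is not a sum of two elements of $A\setminus\{x\}$. Fix $\alpha_0>0$ with $(1-2\alpha_0)(1+\eta)>1$.

After increasing $\xi=o(1)$, so that also $\xi\ge k^{-1/2}$, the following hold whp.

* **(T1)** Every interval $J\subset P$ satisfies $\big||A'\cap J|-p|J|\big|\le\xi k$.
* **(T2)** The set $A''+A''$ misses at most $2\lambda$ elements of $[H,2N_1-2-H]$.
* **(T3)** We have $|A+A|\ge(1-\xi)m$ and $|(A+A)\setminus(P+P)|\le\xi m$.
* **(T4)** For each distant $x$, at least $k/400$ elements of $x+A'$ are private to $x$. For each remote $x$, at least $(1-\alpha_0)k$ are.

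Indeed, there are at most $n^2e^{o(k)}$ pairs $(P,B)$, and at most $e^{o(k)}\binom Nk$ choices of $A'$ for each. It therefore suffices to obtain failure probability $e^{-\Omega(k)}$ for fixed $P,B$ and uniform $A'$.

Chernoff's bound gives (T1) for each fixed tolerance. Lemma 8(ii) gives (T2), since $C_0$ is large. Lemma 8(i), with $x=\varepsilon N$ for each fixed $\varepsilon$, shows that $A'+A'$ misses only $o(m)$ elements of $P+P$. This gives (T3).

For (T4), use Lemma 9 with $V=(B\setminus\{x\})-x$ and $\Omega=(B+B)-x$. These have sizes $o(\lambda)$ and $o(N)$. Take $J=P$ if $x$ is remote, and otherwise take the nearer end interval of length $H$. In both cases $x+J$ avoids $P+P$.

Call a set $S\subset\mathbb Z$ *regular* if, after translating it so that $\min S=0$ and writing $\Delta=\max S$, the following hold:

* $|\Delta-N|\le N/20$;
* $\big||S\cap J_0|-p|J_0|\big|\le2\xi k$, where $J_0=[\lceil N/3\rceil,2\lceil N/3\rceil)$;
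* $S+S$ misses at most $2\lambda$ elements of $[N/4,2\Delta-N/4]$.

Properties (T1) and (T2) imply that
$$A''\subset S\subset[-2H,N_1+2H),\quad|S\triangle A'|\le\xi k\quad\Longrightarrow\quad S\text{ is regular}.\tag{8}$$
Regular sets are primitive, because their sumsets contain consecutive integers. Let $Z^*(k',m')$ count, up to translation, the regular $k'$-sets whose sumset has size at most $m'$.

**Lemma 12 (stretching).** *If $k_1,k_2=k+o(k)$ and $m_1,m_2=m+o(m)$, then, with $j=k_2-k_1$,*
$$Z^*(k_1,m_1)\le C\,2^{|j|}z^j\exp\big(-(1+o(1))\rho(m_2-m_1)/2\big)\,Z(k_2,m_2).$$

*Proof.* Put $v=\lfloor(m_2-m_1)/2-\lambda\rfloor=o(N)$. Take a set $S$ counted on the left, with $\min S=0$, and let $s=|S\cap J_0|$. Shift the part of $S$ to the right of $J_0$ by $v$. Fill the resulting middle interval, of length $|J_0|+v$, with any $s+j$ elements.

Sums below $N/4$ are unchanged, and sums above $2\Delta-N/4$ are shifted by $2v$. The interval between them changes in length by $2v$, and previously had at most $2\lambda$ missing sums. The new sumset thus has size at most $m_1+2v+2\lambda\le m_2$, so the new set is counted by $Z(k_2,m_2)$.

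The new set determines $S\setminus J_0$. For each choice of $S\setminus J_0$, there are at most $\binom{|J_0|}s$ old sets and exactly $\binom{|J_0|+v}{s+j}$ new sets. All densities involved are $(1+o(1))p$. Increasing the top of the binomial coefficient by one therefore multiplies it by $e^{(1+o(1))\rho}$, and increasing the bottom by one multiplies it by $(1+o(1))/z$. Finally, $\rho(\lambda+1)=O(1)$. ∎

**Proposition 13.** *Whp $A$ has no distant points.*

*Proof.* If $\lambda$ is bounded, then $B=\emptyset$. So assume that $\lambda\to\infty$.

Suppose there are $j_2$ remote points and $j_1$ other distant points, and put $j=j_1+j_2\le\xi\lambda$. By (8) and (T4), deleting them leaves a regular set whose sumset has size at most
$$m-j_1k/400-(1-\alpha_0)j_2k.$$
Such a set has $O(n^2/N)$ copies. Given the copy, each remote point has at most $n$ choices, and each other distant point has at most $5N$.

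We have $\rho k/2=(1+o(1))K$. By Lemma 12 and (3), the probability of a distant point is at most
$$o(1)+C\sum_{(j_1,j_2)\ne(0,0)}\big(10Nze^{-K/500}\big)^{j_1}\big(2zne^{-(1-2\alpha_0)K}\big)^{j_2}.$$
The first base tends to zero, since $Nz\le3\lambda K$, $K\ge C_0\log\lambda$ and $K\to\infty$. The second tends to zero, since $K\ge(1+\eta-o(1))\log n$. ∎

Call a $k$-set $A\subset[-H,N_1+H)$ *typical* if $|A+A|\le m$, $|A\setminus P|\le\xi\lambda$, and (T1)–(T3) hold. Typical sets are regular, and whp a member of $\Lambda$ is a copy of a typical set. By (3), for any family $\mathcal A$ of translation classes of typical sets,
$$\mathbb P(A\text{ is a copy of a member of }\mathcal A)\le C|\mathcal A|/Z.\tag{9}$$

## 6. The ends of a typical set

Consider typical sets with $|A+A|=m'$, where $(1-\xi)m\le m'\le m$. Put
$$N'=\lceil m'/2\rceil,\qquad I=[0,N'),\qquad D(A)=|(A+A)\setminus(I+I)|.$$
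From each translation class choose one translate minimising $D$. Let $\mathcal C(m')$ be the family of chosen sets.

By (T3), we have $D=o(m)$, and the translation used is by $o(N)$. Each $A\in\mathcal C(m')$ therefore lies in $[-2H,N'+2H)$, and $|A\setminus I|=o(k)$ by (T1). Also $|(I+I)\setminus(A+A)|\le D$, since $|I+I|\le m'$.

From now on write $R=A\cap I$ and $B=A\setminus I$. Put $\mathcal N=\mathcal N(m')=q^{N-N'}\binom Nk$. By (3),
$$\sum_{m'}\mathcal N(m')\le C\lambda\binom Nk\le C\lambda^3Z.\tag{10}$$

A *scale* is a power of two. Let $\gamma_0\le1$ be the constant $\gamma$ of Lemma 9 for $\alpha=1/2$. Let $\delta<\gamma_0/4$ be a sufficiently small absolute power of $1/2$. For a scale $L$, call $A\in\mathcal C(m')$ *$L$-tame* if:

1. $D(A)\le\delta L$;
2. $A+A$ misses at most $\lambda^2$ elements of $[L,2N'-2-L]$;
3. for every scale $x\ge L$, each of $[-2x,-x)$ and $[N'+x,N'+2x)$ contains at most $\gamma_0\lambda L/x$ elements of $B$.

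Every member of $\mathcal C(m')$ is $2H$-tame. In this section we assume $C_1\lambda^2\le L\le2H$, where the absolute constant $C_1$ is large in terms of $\delta$.

Let $\mathcal B_L$ be the family of sets $B$ arising from $L$-tame sets. Apply (1) to each interval in condition 3. With weight $2z$ per element, the possible parts of $B$ outside $[-L,N'+L)$ have total weight at most
$$\exp\Big(2\sum_{i\ge0}2^{-i}\lambda\log(C4^iL/\lambda^2)\Big)\le\exp\big(C\lambda\log(L/\lambda^2)\big).\tag{11}$$
Each of $B\cap[-L,0)$ and $B\cap[N',N'+L)$ has a sumset of size at most $\delta L$. Using Lemma 7 for the first sum below and the trivial bound $(1+2z)^{2L}$ for the second, we obtain
$$\sum_{B\in\mathcal B_L}z^{|B|}\le e^{3\delta\rho L},\qquad\sum_{B\in\mathcal B_L}(2z)^{|B|}\le e^{CL/\lambda}.\tag{12}$$

Suppose that, for every fixed $B\in\mathcal B_L$, some event has probability at most $\pi$ for a uniform $(k-|B|)$-subset $R\subset I$. By (2) and (12), the number of $L$-tame sets for which it holds is at most
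$$C\mathcal Ne^{3\delta\rho L}\pi.\tag{13}$$

**Proposition 14.** *At most $C\mathcal Ne^{-cL/\lambda}$ members of $\mathcal C(m')$ are not $L$-tame, where $c,C$ are absolute.*

*Proof.* By summing over scales, it suffices to prove this bound for sets that are $L$-tame but not $L/2$-tame.

*Condition 2 fails at $L/2$.* For fixed $B$, this has probability at most $e^{-cL/\lambda}$ by Lemma 8(i). Here $c$ is independent of $\delta$, so (13) gives the bound when $\delta$ is small.

*Condition 3 fails at $L/2$.* Fix $B$. Suppose, say, that $[-2x,-x)$ contains a set $X\subset B$ of size $\lfloor\gamma_0\lambda L/(2x)\rfloor+1$, where $L/2\le x\le H$. For each $b\in X$, apply Lemma 9 with $J=[0,x)$ and $V=(X\setminus\{b\})-b$. Except with probability $(\lambda+1)e^{-cx/\lambda}$, the number of negative elements of $X+R$ is at least
$$|X|px/2\ge\gamma_0L/4>\delta L.$$
This contradicts $L$-tameness, so (13) again gives the bound.

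*Condition 1 fails at $L/2$.* Now $D(A)>\delta L/2$. We cut out the middle of $A$ and join its ends. Put $w=N'-4L$ and
$$E=\big(A\cap[-L,2L)\big)\cup\big((A\cap[N'-2L,N'+L))-w\big)\subset[-L,5L).$$
With $S=A+A$, put
$$S^*=\big(S\cap(-\infty,L)\big)\cup[L,7L-2]\cup\big((S\cap(2N'-2-L,\infty))-2w\big).$$
A sum of two elements of $E$ that is below $L$ uses only the left piece. One that is above $7L-2$ uses only the right piece. Thus $E+E\subset S^*$. By condition 2,
$$|S^*|\le M:=8L+\lceil\lambda^2\rceil.$$

Let $\alpha=\delta/20$. We claim that no progression $Q$ of length $M$ has $|Q\setminus(E+E)|\le\alpha M$. If one did, then $|S^*\setminus Q|\le\alpha M$. Since $S^*\supset[L,7L-2]$, the progression $Q$ would be an interval $[u,u+M)$ containing $4L$. Undoing the cut would give
$$|S\setminus[u,u+M+2w)|\le|S^*\setminus Q|\le\alpha M.$$
This interval has length $2N'+\lceil\lambda^2\rceil$, so it contains $I+I+2t$ for some integer $t$. Hence
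$$D(A-t)\le\alpha M+\lambda^2+2<\delta L/2,$$
contrary to the minimality of $D(A)$. This proves the claim.

The set $A$ is determined by $E$, its part outside $[-L,N'+L)$, and its part in $[2L,N'-2L)$. Bound these by the second assertion of Lemma 7, by (11) and by (2), respectively. The count is at most
$$C\mathcal N\,q^{4L}\,e^{(1/2-c)\rho M}\,e^{C\lambda\log(L/\lambda^2)}\le C\mathcal Ne^{-c'L/\lambda},$$
since $q^{4L}=e^{-4\rho L}$ and $C_1$ is large. ∎

## 7. Proof of Theorem 1

Let $L_0$ be the least scale that is at least $C_1\lambda^2$.

### The count

Proposition 14 and (13), with $L=L_0$ and $\pi=1$, give $|\mathcal C(m')|\le\mathcal Ne^{C\lambda}$. Sum over $m'$ using (10), and multiply by the $O(n^2/N)$ copies of each set. This proves the upper bound in (c).

For the lower bound, (3) lets us assume that $\lambda$ exceeds a large constant. Put $r=\lfloor\lambda^2/1000\rfloor$. Choose a uniform $k$-subset $S$ of $[0,N+r)$ containing both endpoints. By Markov's inequality, with probability at least $1/2$ we have $|S\cap[0,4r)|\le1+16r/\lambda$.

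In that case $S+S$ has at most $(1+16r/\lambda)^2\le2r$ elements in $[0,4r)$. Thus $|S+S|\le2N-1\le m$, and so
$$Z\ge\frac12\binom{N+r-2}{k-2}\ge\frac c{\lambda^2}\Big(1+\frac rN\Big)^k\binom Nk\ge e^{c\lambda}\binom Nk.$$
Now (3) completes the proof of (c).

### The upper bound on $\ell(A)$

For $A\in\mathcal C(m')$, put $y^-=-\min A$ and $y^+=\max A-N'+1$. Since $A$ is primitive,
$$\ell(A)=N'+y^-+y^+.\tag{14}$$
We treat $y^-$; the arguments for $y^+$ are their mirror images.

Fix $\alpha\in(0,1/8)$ with $(2-8\alpha)(1+\eta)\ge2$, and then fix $\kappa>0$ small in terms of $\alpha$. Consider sets with $y=y^-\in[Y,Y+\lambda^2)$, where $Y=s\lambda^2\le2H$ and $s$ exceeds a large constant. Let $L$ be the largest scale at most $\kappa Y$. By Proposition 14, at most $C\mathcal Ne^{-cs\lambda}$ sets are not $L$-tame.

For the others, fix $B$ and put $x=\min B=-y$. Apply Lemma 9 with
$$J=[0,\lfloor(1-\alpha)y\rfloor),\quad V=\{b-x:b\in B,\ x<b<-\alpha y\},\quad\Omega=J\cap(B+B-x).$$
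Tameness gives $|V|\le4\kappa\lambda/\alpha$ and $|\Omega|\le\kappa y$, so the lemma applies. If $a\in(R\cap J)\setminus(\Omega\cup(R+V))$, then $x+a<-\alpha y$, and this sum is private to $x$. By (13), with $\kappa$ small, all but $C\mathcal Ne^{-cs\lambda}$ sets have at least
$$u=\lceil(1-3\alpha)pY\rceil$$
such private sums.

For these sets $u\le D=o(m)$. By (8), deleting $x$ leaves a set counted by $Z^*(k-1,m-u)$. Since $R\cap J\ne\emptyset$, the gap from $x$ to the next element is at most $4Y$. By Lemma 12, their number, over all $m'$, is therefore at most
$$4YZ^*(k-1,m-u)\le CYz\,e^{-(1-o(1))\rho u/2}Z\le C\lambda s\,e^{-(2-7\alpha)s}Z.$$
Using (9) and (10), the probability of being a copy of a typical set with $y^-\in[s\lambda^2,(s+1)\lambda^2)$ is at most
$$C\lambda^3e^{-cs\lambda}+C\lambda e^{-(2-8\alpha)s}.$$

We may assume that $t$ is large. Sum over $s=s_0,s_0+1,\dots$, where $s_0=((1+\eta)\log\lambda+t-1)/2$. The result is at most $Ce^{-ct}$. By (14), this proves (a) when $n\ge m$. Since (H) remains true when $\eta$ is decreased, it also proves the upper bound in (b).

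### The lower bound on $\ell(A)$

Let $\lambda\to\infty$. By Lemma 12 and (9), whp $m'\ge m-\lambda^2$. Fix $\beta\in(0,1)$, and put
$$\alpha=\beta/10,\quad Y=\lceil\tfrac12(1-\beta)\lambda^2\log\lambda\rceil,\quad w=\lceil\alpha Y\rceil,\quad Y'=\lceil C_2\lambda^2\log\lambda\rceil,$$
where $C_2\ge1$ is the constant in Lemma 8. Since $C_0$ is large, $Y+w\le Y'\le H/2$. By (14), it suffices to show that whp $y^->Y$.

All but $o(Z)$ sets in $\bigcup_{m'}\mathcal C(m')$ have the following properties:

* $D=O(\lambda^2)$ and $|B|=O(\lambda)$;
* $|R\cap[0,Y+w)|\le(1+2\alpha)pY$ and $|R\cap[0,2Y')|\le4pY'$;
* $R+R$ misses at most $2\lambda$ elements of $[Y',2N'-2-Y']$.

For the first, use Proposition 14 at $L_0$, the second bound in (12), (2) and (10). For fixed $B$, the other two fail with probability $e^{-\Omega(\lambda\log\lambda)}$, by Chernoff's bound and Lemma 8(ii). They therefore follow from (13) and (10).

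Let $\mathcal A$ be the family of these sets with $y^-\le Y$. For $A\in\mathcal A$ and $x\in[-Y-w,-Y)$, we count the new sums created by adding $x$.

At most $(1+2\alpha)pY+O(\lambda)$ new sums are negative. At most $2\lambda$ are at least $Y'$, since all new sums are below $N'+2H$. Every other new sum has the form $x+a$, where $a\in R\cap[0,2Y')$ and $x+a\in(I+I)\setminus(A+A)$. Averaged over $x$, the number of these is at most $4pY'D/w=O_\beta(\lambda)$.

Since $\lambda=o(pY)$, at least $w/2$ choices of $x$ create at most $u=\lceil(1+3\alpha)pY\rceil$ new sums. The set $A\cup\{x\}$ is regular by (8). Its translation class determines both $A$ and $x$, because $x$ is its minimum. Lemma 12 now gives
$$\frac w2|\mathcal A|\le Z^*(k+1,m+u)\le C\lambda\cdot\lambda^{(1+3\alpha)(1-\beta)+o(1)}Z=o(\lambda^2Z).$$
Hence $|\mathcal A|=o(Z)$, and (9) completes the proof of (b).

### Part (a) when $n<m$

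The assertion is trivial if $n\le N$, so suppose that $N<n<m$. Then (H) holds for $n'=2m$, with $\eta/2$ in place of $\eta$. Write $\mathbb P'$ for the uniform measure on $\Lambda(n',k,\lambda)$, and let $\ell_0$ be the bound in (a). We may assume that $\ell_0<n$ and that $t$ is large.

Among primitive $k$-sets with minimum $0$ and sumset of size at most $m$, let $M_>$ count those with $\ell_0<\ell\le n$. Let $M_\le$ count those with $N/2\le\ell\le\ell_0$. The number of copies in $[n]$ is non-increasing in $\ell$, and each of these sets has $\Theta(m)$ copies in $[n']$. Therefore
$$\mathbb P(\ell>\ell_0)\le\frac{M_>}{M_\le}\le C\,\frac{\mathbb P'(\ell>\ell_0)}{\mathbb P'(N/2\le\ell\le\ell_0)}\le Ce^{-ct}+o(1).$$
The last step uses (a) for $n'$ and the fact that typical sets have $\ell\ge N/2$. This completes the proof of Theorem 1. ∎

## 8. Proof of Theorem 2

Here $K/\log k\to\infty$. Put $n'=\lfloor e^{K/2}\rfloor$. Then $m\le n'\le n$, and (H) holds for $n'$ with $\eta=1$. Applying Section 5 and (3) to $n'$ gives
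$$\frac{cn'^2}NZ\le|\Lambda(n',k,\lambda)|\le\frac{Cn'^2}NZ^*(k,m).\tag{15}$$
Compare the copies of each primitive set in $[n]$ and in $[n']$. It follows that at most $Cn^2Z^*(k,m)/N$ members of $\Lambda(n,k,\lambda)$ have $\ell(A)<e^{K/3}$.

Let $Z'$ count the primitive $(k-1)$-sets with minimum $0$, maximum at most $2N$ and sumset of size at most $m-k$. We claim that
$$Z'\ge e^{-(1+o(1))\theta k}Z^*(k,m).\tag{16}$$
As before, we may assume that $\lambda$ is bounded or tends to infinity.

If $\lambda$ is bounded, count subsets of $[0,\lceil(m-k)/2\rceil)$ containing $0$ and $1$. This gives $Z'\ge e^{kh((\lambda-1)/2)-o(k)}$. On the other hand, $Z^*(k,m)\le Z\le e^{kh(\lambda/2)+o(k)}$ by (15) and Theorem 1(c).

If $\lambda\to\infty$, Lemma 12 gives
$$Z(k-1,m-k)\ge e^{-(1+o(1))\theta k}Z^*(k,m).$$
By (15) and (3), the right side is at least $e^{-o(k)}\binom Nk$. The non-primitive sets are therefore negligible, and (16) follows.

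Take a copy of a set counted by $Z'$ and add any new element of $[n]$. This creates at most $k$ new sums, and each resulting set arises at most $k$ times. Thus $|\Lambda(n,k,\lambda)|\ge cn^3Z'/(Nk)$. By (16),
$$\mathbb P\big(\ell(A)<e^{K/3}\big)\le\frac{Ck\,e^{(1+o(1))\theta k}}n\le n^{-\eta+o(1)}\to0.\qquad∎$$
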